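\documentstyle[12pt]{article}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}\,}
\def\Ad{{\rm Ad}\,}
\def\hp{\hat p}
\def\eps{\varepsilon}
\def\bb{{\bf b}}
\def\head#1{\vspace{.4cm}{\large{\it #1}}\par\vspace{.1cm}}
\def\claim#1{\par\vspace{.2cm}\noindent{\bf #1}}
\def\pf{\par\vspace{.1cm}\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\par\vspace{.2cm}}

\begin{document}

\begin{center}
{\Large {\bf Space As The Vacuum Of Matrix Coordinates\\
\vspace{.3cm} Coupled To Adjoint Fermions}}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the matrix-coordinate picture of gauge theory, space and the gauge field
are extracted from the Eguchi-Kawai action by choosing a background. We prove
that with adjoint fermions the matrix integral makes this choice itself. In
every dimension $d\geq3$, with $N\to\infty$ taken before the inverse 't Hooft
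coupling $\beta\to\infty$, the one-loop action of the eigenvalues is exact for
$n>1$ light Majorana flavours. For K\"ahler-Dirac fermions of bare mass
$\beta^{-\gamma}$ we find the weak-coupling phases. If $n>1$ and
$\gamma>1/(4n)$, the links become the translations of the infinite lattice, up
to a power of $1/\beta$, and every Wilson loop has its infinite-lattice Coulomb
value at order $1/\beta$. If $n<1$ or $\gamma<1/(4n)$, the coordinates collapse
to a point.
\end{abstract}

\newpage

Matrix models describe a gauge field and the space on which it lives by the
same variables. Fatollahi \cite{fat} took this as a starting point: $d$
Hermitian matrices $\hat X^\mu$ are read as coordinates, gauge symmetry is their
conjugation, and the dynamics is the Eguchi-Kawai action \cite{ek} for
$U_\mu=e^{i\ell\hat X^\mu}$. He recovered Wilson's lattice theory from a block
Ansatz containing shift matrices, and the ordinary theory by expanding about a
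classical solution. In both cases the background is put in by hand. The
one-loop calculation of \cite{bhn} indicates that the matrix integral does not
select it, because the eigenvalues attract each other. Twisting
\cite{tek,amns} builds a space into the action instead.

Kovtun, \"Unsal and Yaffe \cite{kuy} proposed a dynamical remedy: adjoint
fermions make the eigenvalues repel. The resulting one-site model has been
studied by simulation and at one loop \cite{bs,hn,ahuy,ln}. Lohmayer and
Narayanan \cite{ln} assumed that a smooth joint eigenvalue density maximizing
the one-loop action dominates, and found numerically when that density is
uniform. For Hermitian models, fermions were suggested as a source of commuting
geometry in \cite{bhh}, and Martina and Murali \cite{mm} recently gave numerical
and perturbative evidence for a transition at the supersymmetric number of
fermions.

All these arguments meet the same obstacle. The one-loop expansion fails for
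eigenvalues closer than $\beta^{-1/4}$ \cite{ahuy}. At fixed $\beta$ and large
$N$ the number of such pairs is of order $N^2$, and the matrices in general
have no joint eigenvalues at all. The closest rigorous work that we know in this
order of limits is \cite{gms}, on two Hermitian matrices without fermions.

Here we remove the obstacle by bounding the full integral from both sides. There
are three results.
\begin{enumerate}
\item For more than one light Majorana flavour, the planar free energy and the
joint spectrum at weak coupling are given exactly by the one-loop variational
problem (Theorem 1). This proves the variational principle assumed in \cite{ln},
for a class of fermions that includes Wilson's.
\item For K\"ahler-Dirac fermions the infinite lattice is generated dynamically
if $n>1$ and the bare mass is below $\beta^{-1/(4n)}$ by a power of $\beta$. Both
thresholds are sharp (Theorem 2).
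\item In that phase the fluctuations give the gauge field of the infinite
lattice at order $1/\beta$ (Theorem 3).
\end{enumerate}
The mass exponent $1/(4n)$ appears to be new. The estimate of \cite{ahuy} makes
the mass negligible only for $m$ below $\beta^{-1/4}$.

{\bf Note:} The theorems are asymptotic in $\beta$, with $N\to\infty$ taken
first. We do not prove exact centre symmetry, or exact volume independence, at a
fixed finite coupling.

\head{The Model:}

Let $d\geq3$ and $U=(U_1,\dots,U_d)\in U(N)^d$. We write $\tr=\Tr/N$, use $\|X\|$
for the operator norm, and put
\be
|X|^2=N\,\Tr X^\dagger X,\qquad \|X\|_2=|X|/N\leq\|X\|.
\ee
With $\Omega_{\mu\nu}=U_\mu U_\nu U_\mu^{-1}U_\nu^{-1}$, the Eguchi-Kawai action is
\be
S_{EK}=\frac\beta2\sum_{\mu<\nu}|\Omega_{\mu\nu}-1|^2 .
\ee
Up to a constant this is the action of \cite{fat}, with $\beta N=2/g^2$.

A path $w$ is a nearest-neighbour walk in ${\bf Z}^d$ starting at $0$. It has
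length $|w|$ and endpoint $x(w)$, and it is closed if $x(w)=0$. The ordered
product of the $U_\mu^{\pm1}$ along it is $W_w$. For $p$ in the torus
$T^d=({\bf R}/2\pi{\bf Z})^d$ put $v_\mu(p)=e^{ip_\mu}-1$ and
$\hp^2=\sum_\mu|v_\mu|^2$. Integrals over $p$ and over $U(N)$ are normalized. We
study the probability measure with partition function
\be\label{Z}
Z=\int\prod_\mu dU_\mu\;e^{-S(U)}\,|\det(D_U+m)|^t,\qquad t>0,\quad 0<m\leq1,
\ee
under two assumptions.

{\bf (A)} $S=\frac\beta2\sum_\alpha|F_\alpha|^2$ is a finite sum. Each
$F_\alpha=\sum_wa_{\alpha w}W_w$ is a finite real combination of closed paths with
$\sum_wa_{\alpha w}=0$. A positive multiple of every $\Omega_{\mu\nu}-1$,
$\mu<\nu$, is among the $F_\alpha$.

{\bf (B)} $D_U=\sum_wc_w\otimes\Ad W_w$ is a finite sum acting on
${\bf C}^s\otimes M_N({\bf C})$, with fixed $s\times s$ matrices $c_w$. Its symbol
is $D(p)=\sum_wc_we^{ip\cdot x(w)}$. For $0\leq m\leq1$ the singular values of
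$D(p)+m$ lie between $c(\hp+m)$ and $C(\hp+m)$.

We define the flavour number by
\be
n=\kappa/(d-2),\qquad\kappa=ts .
\ee
In $d=4$ it counts Majorana flavours, and as in \cite{ln} it may be any positive
real number. Wilson fermions satisfy (B). So does the K\"ahler-Dirac operator
\cite{kd}, the differential-form version of staggered fermions:
\be\label{kd}
D_U=\sum_\mu\Big(e_\mu^\dagger\otimes(\Ad U_\mu-1)-e_\mu\otimes(\Ad U_\mu^{-1}-1)\Big).
\ee
Here the $e_\mu$ are fermionic annihilation operators and $s=2^d$. The symbol is
anti-Hermitian with $D(p)^2=-\hp^2$. In $d=4$ the choice $t=1/2$ gives $n=4$, which
is asymptotically free.

For $\theta^1,\dots,\theta^N\in T^d$ put $Y_\mu={\rm diag}(e^{i\theta^i_\mu})$ and
$p^{ij}=\theta^i-\theta^j$. For a closed path let $j_w(p)$ be the row vector whose
$\mu$th entry is $\sum\pm e^{ip\cdot x}$. The sum runs over the steps of $w$ along
links $(x,x+\hat\mu)$, with the sign of their orientation. If
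$U_\mu=e^{A_\mu}Y_\mu$ with $A_\mu\in u(N)$, the part of $(W_w)_{ij}$ linear in $A$
is $\sum_\mu j_{w,\mu}(p^{ij})(A_\mu)_{ij}$. So the quadratic action on the entry
$(i,j)$ is governed by the $d\times d$ matrix $M(p^{ij})$, where
\be
M=\sum_\alpha J_\alpha^\dagger J_\alpha,\qquad J_\alpha=\sum_wa_{\alpha w}j_w,\qquad
M_{EK}=\hp^2-vv^\dagger .
\ee
Closedness gives $j_wv=0$ and $j_w(0)=0$, and (A) gives $M\geq cM_{EK}$. Hence
$Mv=0$, and the other $d-1$ eigenvalues of $M$ lie between $c\hp^2$ and $C\hp^2$.
Let $\det'M$ be their product. The one-loop kernel is
\bea
K_m(p)&=&t\log|\det(D(p)+m)|+\log\hp-{\textstyle\frac12}\log{\det}'M(p)\nonumber\\
&=&\kappa\log(\hp+m)-(d-2)\log\hp+O(1),\label{K}
\eea
where the $O(1)$ is uniform in $p$ and $m$. For a probability measure $\rho$ on
$T^d$ we write
\be
E(K,\rho)=\int\!\!\int K(\theta-\theta')\,d\rho(\theta)d\rho(\theta'),\qquad
\hat\rho(x)=\int e^{ix\cdot\theta}d\rho(\theta),
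\ee
and we put
\be
f_\beta=-(d-1)\Big(\frac34+\frac12\log\beta\Big).
\ee

The proofs use a ladder of scales. Fix $0<a\leq1/50$ and set
\be
h=\beta^{-1/4},\qquad\lambda=\beta^a,\qquad r_k=h\lambda^k,\qquad
\eps=\lambda^{-1}\log\beta .
\ee
The positive constants $C,c$ may change from line to line, but do not depend on
$a,\beta,m,N$. Estimates hold for $\beta\geq\beta_0(a)$ and $N\geq N_0(\beta,m)$. We
never need a lower bound on $m$ in terms of $\beta$, so the chiral limit $m\to0$,
taken after $N\to\infty$, is included.

We use three standard facts. The metric on $u(N)$ is always $|\cdot|$.

{\bf (F1)} In the coordinates $e^AV$, for fixed $V$ and $\|A\|\leq1$, Haar measure
has density between ${\cal V}^{-1}e^{-CN^2\|A\|^2}$ and ${\cal V}^{-1}$. The volume
${\cal V}=N^{N^2/2}(2\pi)^{N(N+1)/2}/\prod_{k<N}k!$ satisfies
$\log{\cal V}=N^2(\frac34+\frac12\log2\pi)+o(N^2)$.

{\bf (F2)} A centred Gaussian $X\in u(N)$ with covariance at most $\sigma^2$ obeys
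$\|X\|\leq3\sigma$ with probability tending to one, uniformly in the covariance. This
follows from the norm of the Gaussian unitary ensemble \cite{agz} and Anderson's
inequality \cite{and}: a smaller covariance gives a symmetric convex set at least as
much probability.

{\bf (F3)} If $X-X'$ is a term of norm at most $r$ plus a term of rank at most $q$,
their decreasingly ordered singular values obey $\sigma_{k+q}(X)\leq\sigma_k(X')+r$.

\head{Joint Eigenvalues Of Matrix Coordinates:}

For operators on a space of dimension ${\cal N}$, write $X\approx X'$ if $X-X'$ is a
term of norm at most $Cr_4$ plus a term of rank at most $C{\cal N}/\lambda$. If two
unitary tuples are related by $\approx$, so are their words of bounded length, by
telescoping. So are the operators of left and right multiplication by these words.

Almost commuting matrices are known to be near commuting ones in $\|\cdot\|_2$
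\cite{gle}. We need a version with resolution close to $h$. The proof rounds a
sequential measurement to a projective one, in the spirit of \cite{dls}.

\claim{Lemma 1.} {\it If $S(U)\leq\lambda^2N^2$, some conjugate of $U$ satisfies
$U_\mu\approx Y_\mu$ for all $\mu$, with $Y$ diagonal and unitary.}

\pf By (A), $\|[U_\mu,U_\nu]\|_2\leq C\lambda h^2$. Cut the unit circle into equal
arcs of length comparable to $r_3$. Choose functions $\phi_b\geq0$ with
$\sum_b\phi_b^2=1$ as follows. They are the indicators of the arcs, except on an
interval of length $r_1$ about each cut, where the two neighbouring functions are the
cosine and sine of a linear function. The map $z\mapsto(\phi_b(z))_b$ into Euclidean
space is $C/r_1$-Lipschitz.

For each $\mu$, rotate this construction so that the short intervals contain at most
$CN\lambda^{-2}$ eigenvalues of $U_\mu$. Averaging over rotations shows that this is
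possible. Let $y_{\mu b}$ be the centres of the arcs and
$\phi_{\mu b}=\phi_b(U_\mu)$. In an eigenbasis of $U_\mu$ one sees that, for any $X$,
$$
\sum_b\|[\phi_{\mu b},X]\|_2^2\leq Cr_1^{-2}\|[U_\mu,X]\|_2^2 .
$$
Using this once and then twice gives the first two of the bounds
\bea
\sum_b\|[\phi_{\mu b},U_\nu]\|_2^2&\leq&Ch^2,\nonumber\\
\sum_{b,b'}\|[\phi_{\mu b},\phi_{\nu b'}]\|_2^2&\leq&C\lambda^{-2},\label{phi}\\
\sum_b\|\phi_{\mu b}^2-\phi_{\mu b}\|_2^2&\leq&C\lambda^{-2}.\nonumber
\eea
The third follows from the choice of rotation.

For $\bb=(b_1,\dots,b_d)$ put $T_\bb=\phi_{db_d}\cdots\phi_{1b_1}$. Then
$\sum_\bb T_\bb^\dagger T_\bb=1$. In a sum of squared $\|\cdot\|_2$ norms over $\bb$, a
factor $\phi_{\nu b_\nu}$ at either end of a product can be deleted together with its
sum, if $b_\nu$ occurs nowhere else. Commuting $U_\mu$ to the left until it meets
$\phi_{\mu b_\mu}$, we obtain
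\be\label{int}
\sum_\bb\|T_\bb U_\mu-y_{\mu b_\mu}T_\bb\|_2^2\leq Cr_3^2 .
\ee
Next commute an extra factor $\phi_{\mu b_\mu}$ to the right until it meets its twin. In
the commutator terms, bound the twin by $1$ when it reaches the right end. This gives
$$
\sum_\bb\|(1-\phi_{\mu b_\mu})T_\bb\|_2^2\leq C\lambda^{-2}.
$$
Since $1-T_\bb^\dagger=\sum_\mu\phi_{1b_1}\cdots\phi_{\mu-1,b_{\mu-1}}(1-\phi_{\mu b_\mu})$,
we get $\sum_\bb\|T_\bb-T_\bb^\dagger T_\bb\|_2^2\leq C\lambda^{-2}$. Hence
$\sum_\bb\|T_\bb^\dagger T_\bb\|_2^2\geq1-C/\lambda$. The eigenvalues $e\in[0,1]$ of all the
$T_\bb^\dagger T_\bb$, listed together, therefore satisfy
\be\label{eig}
\sum e=N,\qquad\sum e(1-e)\leq CN/\lambda .
\ee

Let $P_\bb$ be the spectral projection of $T_\bb T_\bb^\dagger$ on $(\frac12,1]$. Put
${\cal H}=\bigoplus_\bb{\rm ran}\,P_\bb$, and define $B:{\bf C}^N\to{\cal H}$ by
$B\psi=(P_\bb T_\bb\psi)_\bb$. Let $Y_\mu$ act on the $\bb$th summand as the scalar
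$y_{\mu b_\mu}$. Then $B$ is a contraction, and (\ref{eig}) gives
$$
|\dim{\cal H}-N|\leq CN/\lambda,\qquad\Tr(1-B^\dagger B)\leq CN/\lambda .
$$
By (\ref{int}), $BU_\mu-Y_\mu B$ has Hilbert-Schmidt norm at most $Cr_3\sqrt N$.

Replace each singular value $\sigma$ of $B$ by $\min(2\sigma,1)$, and call the result
$B'$. The last bound is at most doubled. To see this, apply the odd $2$-Lipschitz extension
of this function to the Hermitian dilation of $B$, and estimate the commutator with
$U_\mu\oplus Y_\mu$ in an eigenbasis of the dilation. Now $1-B'^\dagger B'$ has rank at most
$CN/\lambda$. Add or delete at most $CN/\lambda$ joint eigenvectors of $Y$ so that
$\dim{\cal H}=N$. Then $B'$ differs from a unitary $g$ by a matrix of rank at most
$CN/\lambda$. So $gU_\mu g^{-1}-Y_\mu$ is a matrix of such rank plus a matrix with
$\|\cdot\|_2\leq Cr_3$. The latter has at most $CN/\lambda^2$ singular values above
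$r_4$.\qed

\head{The Integral Near A Background (upper bound):}

Pairs of eigenvalues closer than $r_7$ will be assigned, up to a small error, the weight
$e^H$, where
\be\label{H}
H=\kappa\log(m+h)-(d-2)\log h .
\ee
Define $K^+(p)=K_m(p)$ for $\hp\geq r_7$, and $K^+(p)=H+C_*\log\lambda$ for $\hp<r_7$. Here
$C_*$ is a sufficiently large constant.

\claim{Lemma 2.} {\it The set $\{S\leq\lambda^2N^2\}$ is covered by at most $e^{CN^2\eps}$
cells. Each cell has a probability measure $\rho$ on $T^d$ such that, on the cell and for
every path,
\be\label{mom}
|\tr W_w-\hat\rho(x(w))|\leq C|w|/\lambda .
\ee
The contribution of the cell to $Z$ is at most $\exp N^2[f_\beta+E(K^+,\rho)+C\eps]$.}

\vspace{.2cm}
The proof combines gauge fixing with a linearization of the relations at almost commuting
points. Such linearizations have been used to count microstates in free probability
\cite{jung,hjk}. Here we also have to keep the constant term.

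\pf {\it The cells.} In Lemma 1 write $U_\mu=Y_\mu+R_\mu+O(r_4)$, with $\|R_\mu\|\leq3$ and
${\rm rank}\,R_\mu\leq q=\lceil CN/\lambda\rceil$. We may round the $\theta^i$ to a grid of
mesh $r_4$, which leaves $e^{CN\log\beta}$ choices. Factor $R_\mu$ through ${\bf C}^q$ and
cover a ball in real dimension $4Nq$. This gives an $r_4$-net for $R_\mu$, in operator norm,
with at most $(C/r_4)^{4Nq}\leq e^{CN^2\eps}$ points.

For each choice of grid point and net points that occurs, select one unitary tuple $V$
belonging to it. Its cell consists of all $U$ having a conjugate with
$\max_\mu\|U_\mu-V_\mu\|\leq Cr_4$. These cells cover the set, and $V\approx Y$. With
$\rho=N^{-1}\sum_i\delta_{\theta^i}$, telescoping gives (\ref{mom}).

{\it The gauge orbit.} Put
$$
\psi(U)=\exp\Big(-\sum_\mu\frac{|U_\mu-V_\mu|^2}{2r_5^2}\Big)\,
{\bf 1}\Big\{\max_\mu\|U_\mu-V_\mu\|\leq4r_5\Big\},
$$
and $\Psi(U)=\int dg\,\psi(gUg^{-1})$. Invariance of $S$ and of Haar measure gives
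\be\label{fp}
\int_{\rm cell}e^{-S}\leq\Big(\inf_{\rm cell}\Psi\Big)^{-1}\int e^{-S}\psi .
\ee
Define $\Delta_V$ on $u(N)$ by $\langle\xi,\Delta_V\xi\rangle=\sum_\mu|[\xi,V_\mu]|^2$. Let
$\xi$ be Gaussian with covariance $r_5^2(\Delta_V+r_6^2)^{-1}$. This covariance is at most
$\lambda^{-2}$, and that of $\xi-V_\mu\xi V_\mu^{-1}$ is at most $r_5^2$. By (F2), with
probability at least $\frac12$,
$$
\|\xi\|\leq3/\lambda,\qquad\max_\mu\|[\xi,V_\mu]\|\leq3r_5 .
$$
For such $\xi$, and $U$ within $Cr_4$ of $V$, we have in operator norm
$$
e^\xi U_\mu e^{-\xi}-V_\mu=[\xi,V_\mu]+O(r_4).
$$
Hence $\psi(e^\xi Ue^{-\xi})\geq\exp(-\langle\xi,\Delta_V\xi\rangle/2r_5^2-CN^2/\lambda)$.
Integrating over these $\xi$ with (F1), we find on the whole cell
\be\label{orb}
\Psi\geq e^{-CN^2/\lambda}\,{\cal V}^{-1}(2\pi r_5^2)^{N^2/2}\det(\Delta_V+r_6^2)^{-1/2}.
\ee

{\it The fluctuations.} On the support of $\psi$ write $U_\mu=e^{A_\mu}V_\mu$. Then $A$ lies
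in the convex set $\max_\mu\|A_\mu\|\leq5r_5$, and
$\psi\leq\exp(CN^2/\lambda-|A|^2/2r_5^2)$. Let $\Phi(A)=(F_\alpha(e^AV))_\alpha$, and let
$L_V$ be its real-linear derivative at $0$. On this convex set $d\Phi-L_V$ has norm at most
$Cr_5$, as an operator between the Euclidean spaces.

Split $A=A'+A''$, where $A'$ lies in the span ${\cal W}$ of the right singular vectors of
$L_V$ with singular value at least $r_6$, and $A''\perp{\cal W}$. Let $\Pi$ be the orthogonal
projection on $L_V{\cal W}$. For fixed $A''$ consider the map
$$
A'\mapsto(L_V|_{\cal W})^{-1}\Pi\,\Phi(A'+A'').
$$
Its derivative is within $Cr_5/r_6=C/\lambda$ of the identity, and its domain is convex. So it
is injective, with Jacobian at least $(1-C/\lambda)^{dN^2}$.

Now use $S\geq\frac\beta2|\Pi\Phi|^2$, change variables from $A'$ to $\Pi\Phi$, and integrate
$A''$ against $e^{-|A''|^2/2r_5^2}$. The result is
\be\label{fl}
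\int e^{-S}\psi\leq e^{CN^2/\lambda}\,{\cal V}^{-d}(2\pi)^{dN^2/2}
\prod_{k=1}^{dN^2}\chi(\sigma_k(L_V)),
\ee
where $\chi(\sigma)=h^2/\sigma$ for $\sigma\geq r_6$ and $\chi(\sigma)=r_5$ otherwise. The
function $\chi$ is non-increasing.

{\it The determinants.} We have $L_V\approx L_Y$ and
$([\,\cdot\,,V_\mu])_\mu\approx([\,\cdot\,,Y_\mu])_\mu$. Also $D_U\approx D_Y$ on the cell, after
conjugation. The singular values at $Y$ are explicit. For each ordered pair $(i,j)$ they are,
respectively, the square roots of the eigenvalues of $M(p^{ij})$, the number $\hp^{ij}$, and
the singular values of $D(p^{ij})+m$.

Apply (F3) to the products in (\ref{orb}) and (\ref{fl}), and to $|\det(D_U+m)|$. Each singular
value is replaced by its value at $Y$, moved by $Cr_4$ in the unfavourable direction. The shift
of index affects $CN^2/\lambda$ factors. Each of them then lies between $\beta^{-C}$ and $C$, so
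the total cost is $e^{CN^2\eps}$.

By (F1) the powers of ${\cal V}$ and $2\pi$ in (\ref{fp}) combine to
$\exp(-\frac34(d-1)N^2+o(N^2))$. A pair with $\hp\geq r_7$ contributes at most
$$
\Big(1+\frac C\lambda\Big)\,\frac{\hp}{r_5}\cdot\frac{r_5\,h^{2(d-1)}}{({\det}'M)^{1/2}}\cdot
|\det(D(p)+m)|^t=\Big(1+\frac C\lambda\Big)h^{2(d-1)}e^{K_m(p)} .
$$
A pair with $\hp<r_7$ contributes at most
$$
C\,\frac{r_7}{r_5}\cdot r_5^d\cdot(m+r_7)^\kappa\leq h^{2(d-1)}e^H\lambda^{C_*}.
$$
Multiplying over the $N^2$ pairs proves the lemma.\qed

\head{The Integral Near A Background (lower bound):}

\claim{Lemma 3.} {\it If the first marginal of $\rho$ has density at most $1/r_2$, then
$$
N^{-2}\log Z\geq f_\beta+E(K_m,\rho)-C\eps .
$$}

\pf Draw $\theta^1,\dots,\theta^N$ independently from $\rho$. Weyl's integration formula for
$U_1$ gives
\be\label{weyl}
Z\geq\frac{r_2^N}{N!}\,{\bf E}_\theta\Big[Z_\theta\prod_{i\neq j}|v_1(p^{ij})|\Big],
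\ee
where $Z_\theta$ is the integral over $U_2,\dots,U_d$ with $U_1=Y_1$. Fix $\theta$ and put
$A_1=0$. Give $A=(A_2,\dots,A_d)$ the Gaussian weight
$\exp(-\frac\beta2|L_YA|^2-\frac\beta2r_1^2|A|^2)$. Its total mass is
\be
G_\theta=(2\pi h^4)^{(d-1)N^2/2}\prod_{i,j}\det(M^{(1)}(p^{ij})+r_1^2)^{-1/2},
\ee
where $M^{(1)}$ is $M$ without its first row and column. The covariance is at most $r_{-1}^2$,
and the mean of $\beta|L_YA|^2$ is at most $dN^2$. By (F2) and Markov's inequality the event
$$
{\cal A}=\Big\{\max_\mu\|A_\mu\|\leq3r_{-1},\quad\beta|L_YA|^2\leq4dN^2\Big\}
$$
has probability at least $\frac12$. Put $U_\mu(z)=e^{zA_\mu}Y_\mu$. For $A\in{\cal A}$ and
$0\leq z\leq1$, the Taylor remainder of $F_\alpha(U(z))$ has norm at most $Ch^2\lambda^{-2}$.
Therefore
\be\label{Sz}
S(U(z))\leq\frac\beta2|L_YA|^2+CN^2/\lambda .
\ee

The fermion determinant may vanish on ${\cal A}$. We control it by making $z$ complex. Let
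$\varphi(z)$ be the Gaussian mean of $\log|\det(D_{U(z)}+m)|$, conditioned on ${\cal A}$. Since
$D_{U(z)}$ is holomorphic in $z$, $\varphi$ is subharmonic. For $|z|<2$ we have
$\|D_{U(z)}-D_Y\|\leq Cr_{-1}$. So (F3) and (B) give
$$
\varphi(z)\leq\varphi(0)+\Theta,\qquad
\Theta=s\sum_{i,j}\log\Big(1+\frac{Cr_{-1}}{\hp^{ij}+m}\Big).
$$
The function $\omega=\varphi(0)+\Theta-\varphi$ is non-negative and superharmonic on this disc,
with $\omega(0)=\Theta$.

Let $\Gamma(z)$ be the Green function of the disc, with its pole averaged over
$I=[1-1/\lambda,1]$. It is continuous, harmonic off $I$ and zero on the boundary. Also
$\Gamma\leq C\log\lambda$ and $\Gamma(0)\geq\log2$. The minimum principle gives
$\omega\geq(\min_I\omega)\,\Gamma/(C\log\lambda)$. Evaluating at $0$, we find $z_0\in I$ with
\be\label{z0}
\varphi(z_0)\geq\varphi(0)-C\Theta\log\lambda .
\ee

Restrict $Z_\theta$ to the configurations $U(z_0)$ with $A\in{\cal A}$. The rescaling by $z_0$
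costs at most $e^{CN^2/\lambda}$. By (F1), (\ref{Sz}), (\ref{z0}) and Jensen's inequality,
\be\label{Zth}
Z_\theta\geq e^{-CN^2/\lambda-C\Theta\log\lambda}\,{\cal V}^{-(d-1)}\,G_\theta
\prod_{i,j}|\det(D(p^{ij})+m)|^t .
\ee

The kernel of $M$ is spanned by $v$, so its cofactor is $\det M^{(1)}=|v_1|^2\hp^{-2}\det'M$.
Moreover $M^{(1)}\geq cM_{EK}^{(1)}\geq c|v_1|^2$. Thus
$$
|v_1|\det(M^{(1)}+r_1^2)^{-1/2}\geq\frac{\hp}{({\det}'M)^{1/2}}
\Big(1+\frac{Cr_1^2}{|v_1|^2}\Big)^{-(d-1)/2}.
$$
Insert this and (\ref{Zth}) into (\ref{weyl}), and apply Jensen's inequality in $\theta$. For
$i\neq j$ the variable $p^{ij}_1$ has density at most $1/r_2$, and $\hp\geq|v_1|$. Hence the two
errors per pair are
$$
{\bf E}\log\Big(1+\frac{Cr_1^2}{|v_1|^2}\Big)\leq\frac C\lambda,\qquad
\log\lambda\;{\bf E}\log\Big(1+\frac{Cr_{-1}}{\hp}\Big)\leq
\frac{C\log\lambda\log\beta}{\lambda^3}.
$$
Both are at most $C\eps$. The $N$ terms with $i=j$ and the prefactor in (\ref{weyl}) contribute
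$o(N^2)$ to the logarithm. This is the only place where $m>0$ is needed. What remains is
$N^2f_\beta+N(N-1)E(K_m,\rho)+o(N^2)$.\qed

Taking $\rho$ uniform gives $Z\geq e^{-CN^2\log\beta}$. The region $S>\lambda^2N^2$ contributes
at most $e^{(C-\lambda^2)N^2}$. Its probability is therefore at most $e^{-\lambda^2N^2/2}$, and
we ignore it from now on.

\head{Exactness Of The One-Loop Action:}

Call the fermions {\it light} if
\be\label{light}
n>1,\qquad 0<m(\beta)\leq\beta^{-\gamma}\quad\mbox{for some fixed }\gamma>\frac1{4n}.
\ee
For $n>1$ the massless kernel $K_0$ is continuous as a map into $[-\infty,\infty)$, with
$K_0(0)=-\infty$. So $E(K_0,\cdot)$ is upper semicontinuous and attains a finite maximum $E_*$.

\claim{Theorem 1.} {\it Assume {\rm (A)}, {\rm (B)} and light fermions. Then
\be\label{free}
\lim_{\beta\to\infty}\limsup_{N\to\infty}\Big|N^{-2}\log Z-f_\beta-E_*\Big|=0 .
\ee
Fix a finite set of paths and $\eta>0$. There is $\eta'>0$ such that the following holds for
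large $\beta$ and then large $N$, with probability at least $1-e^{-\eta'N^2}$. Some maximizer
$\rho$ of $E(K_0,\cdot)$ satisfies $|\tr W_w-\hat\rho(x(w))|\leq\eta$ for all paths in the set.}

\pf Constants may now depend on $\gamma$. Put $\gamma'=\min(\gamma,\frac14)$, so that
$n\gamma'>\frac14$. Then
$$
H\leq-(d-2)(n\gamma'-{\textstyle\frac14})\log\beta+C .
$$
Fix $a$ so small that $H+C\log\lambda\leq-c\log\beta$.

The function $\kappa\log(\hp+m)-(d-2)\log\hp$ is convex in $\log\hp$. On
$r_7\leq\hp\leq\beta^{-\gamma'/3}$ it is therefore bounded by its endpoint values. These are at
most $H+C\log\lambda$ and $-\frac13\gamma'(\kappa-d+2)\log\beta+C$. For
$\hp\geq\beta^{-\gamma'/3}$, assumption (B) gives $K_m-K_0\leq Cm/\hp\leq C\beta^{-2\gamma'/3}$.
Altogether
\be\label{trunc}
K^+\leq\max(K_0,-c\log\beta)+\beta^{-c}.
\ee

As $T\to\infty$ the continuous functionals $E(\max(K_0,-T),\cdot)$ decrease to $E(K_0,\cdot)$.
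On any weakly closed, hence compact, set of measures their maxima decrease to the maximum of
$E(K_0,\cdot)$. By Lemma 2 this proves the upper bound in (\ref{free}). It also gives a strictly
smaller bound for the cells whose moments stay at distance at least $\eta/2$ from those of every
maximizer.

It remains to prove the lower bound. Let $\rho_\delta$ be a maximizer $\rho_*$ convolved with the
uniform measure on a cube of side $\delta$. Then $E(K_0,\rho_\delta)=E(K^\delta,\rho_*)$, where
$K^\delta$ is a local average of $K_0$. Away from $0$ we have $K^\delta\to K_0$. By (\ref{K}),
$K^\delta\geq K_0-C$ everywhere. Indeed, the average of $\log\hp$ is at least $\log\hp-C$ for
$\hp\geq C\delta$, and at least $\log\delta-C$ for smaller $\hp$. Since $E_*$ is finite,
$\rho_*$ has no atoms, and Fatou's lemma gives
$\liminf_{\delta\to0}E(K_0,\rho_\delta)\geq E_*$.

For fixed $\delta$, Lemma 3 applies to $\rho_\delta$ when $\beta$ is large. Also
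$E(K_m,\rho_\delta)\to E(K_0,\rho_\delta)$ by dominated convergence. Letting $\beta\to\infty$ and
then $\delta\to0$ completes the proof.\qed

For $S_{EK}$ and Wilson fermions in $d=4$, $E(K_0,\rho)$ is the massless functional studied in
\cite{ln}. Theorem 1 reduces the weak-coupling vacuum of that model to the maximization of this
explicit functional.

\head{Relation To Lattice Gauge Theory (emergence of space):}

In \cite{fat} the lattice enters through shift matrices placed in the Ansatz. The shifts of the
infinite lattice are characterized by their normalized traces: a word has trace $1$ if its path
closes and $0$ otherwise. We now show when the integral produces these values by itself. Closed
paths are covered by (\ref{mom}), since $\hat\rho(0)=1$.

\claim{Theorem 2.} {\it {\rm (i)} Take $S=S_{EK}$ and light K\"ahler-Dirac fermions, and put
$\nu=\frac12(n-1)(d-2)$. There is $c_0>0$ such that for large $\beta$ and then large $N$,
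\be
N^{-2}\log Z=f_\beta+\nu\int\log\hp^2\,dp+O(\beta^{-c_0}).
\ee
Moreover, with probability at least $1-e^{-N^2/\beta}$,
\be\label{open}
|\tr W_w|\leq\beta^{-c_0}\qquad\mbox{for all $w$ with $x(w)\neq0$ and $|w|\leq\beta^{c_0}$.}
\ee

{\rm (ii)} Assume {\rm (A)} and {\rm (B)}. Suppose that $n<1$, or that
$\beta^{-\gamma}\leq m\leq1$ with a fixed $\gamma<1/(4n)$. Then $|\tr U_\mu|\to1$ in probability
for every $\mu$, as $N\to\infty$ and then $\beta\to\infty$.}

\vspace{.2cm}
Since $\|U_\mu-\tr U_\mu\|_2^2=1-|\tr U_\mu|^2$, case (ii) means that all the coordinates
collapse to one point.

\pf (i) Here $K_0=\nu\log\hp^2$ and $K_m\geq K_0$. Lemma 3 with uniform $\rho$ gives the lower
bound on $Z$. By (\ref{trunc}) there is a scale $\zeta$, equal to a negative power of $\beta$,
such that
$$
K^+\leq\nu\log(\hp^2+\zeta^2)+\beta^{-c}.
$$
Let $P_\tau(x)=\int e^{ip\cdot x-\tau\hp^2}dp>0$ be the heat kernel of ${\bf Z}^d$. From
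$\log y=\int_0^\infty(e^{-\tau}-e^{-\tau y})\,d\tau/\tau$ we obtain
\be\label{four}
E(\log(\hp^2+\zeta^2),\rho)=\int\log(\hp^2+\zeta^2)\,dp-\sum_{x\neq0}\omega_x|\hat\rho(x)|^2,
\ee
with
$$
\omega_x=\int_0^\infty e^{-\zeta^2\tau}P_\tau(x)\frac{d\tau}\tau>0 .
$$
At $\zeta=0$ these are the coefficients of the gluon potential in \cite{ahuy}, with the opposite
sign. The standard bound $P_\tau(x)\geq c\tau^{-d/2}$ for $\tau\geq|x|^2\geq1$ gives
$\omega_x\geq c|x|^{-d}$ for $|x|\leq1/\zeta$. Since $d\geq3$, the first term in (\ref{four})
exceeds $\int\log\hp^2dp$ by at most $C\zeta^2$.

Choose $0<c_1<1$ so that $\beta^{-c_1}$ is much larger than $\eps$, $\zeta^2$ and $\beta^{-c}$.
Lemma 2 now gives the upper bound on $Z$. It also shows that the cells with
$\nu\sum_x\omega_x|\hat\rho(x)|^2>3\beta^{-c_1}$ have total probability at most
$e^{-2\beta^{-c_1}N^2}$. On every other cell, (\ref{mom}) gives
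$$
|\tr W_w|\leq C|w|^{d/2}\beta^{-c_1/2}+C|w|\beta^{-a}
$$
for open paths with $|w|\leq1/\zeta$. A small enough $c_0$ yields (\ref{open}).

(ii) In either case (\ref{H}) gives $H\geq c\log\beta$. Apply Lemma 3 to the uniform measure on a
cube of side $2\pi r_2$. By (\ref{K}),
$$
N^{-2}\log Z\geq f_\beta+H-C\log\lambda .
$$
The convexity in $\log\hp$ used above shows that $K^+\leq H+C\log\lambda$ everywhere.

Fix $0<\eta<1$. On $\hp\geq\eta$ we have $K^+\leq C_\eta$. If $\rho\otimes\rho$ gives mass at
least $\eta$ to the pairs with $\hp\geq\eta$, then
$$
E(K^+,\rho)\leq(1-\eta)H+C\log\lambda+C_\eta .
$$
Recall that $\log\lambda=a\log\beta$, and take $a$ small in terms of $\eta$. By Lemma 2 these
cells have total probability at most $\exp(-c\eta N^2\log\beta)$. On the remaining cells
$$
|\hat\rho(\hat\mu)|^2=\int\!\!\int\cos(\theta_\mu-\theta'_\mu)\,d\rho\,d\rho\geq1-3\eta .
$$
Now use (\ref{mom}) and let $\eta\to0$.\qed

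The threshold has a simple origin. A pair of unresolved eigenvalues gains $h^{-(d-2)}$ from the
gauge field and pays $(m+h)^\kappa$ to the fermions. For $n>1$ these balance at $m^n=h$, that is
at $m=\beta^{-1/(4n)}$.

\head{Relation To Ordinary Gauge Theory (weak coupling):}

The second construction of \cite{fat} identifies the gauge field with fluctuations about a chosen
solution. We can now evaluate these fluctuations in the true vacuum. For a closed path put
\be
Q_w(p)=\frac{j_w(p)j_w(p)^\dagger}{\hp^2},\qquad{\cal C}_w=\frac12\int Q_w\,dp .
\ee
In position space ${\cal C}_w=\frac12\sum\pm G(x-x')$, where $G$ is the Green function of the
Laplacian on ${\bf Z}^d$. The sum is over ordered pairs of parallel steps of $w$, based at $x$ and
$x'$, with the product of their orientation signs. This is the one-gluon exchange of the infinite
lattice.

\claim{Theorem 3.} {\it In the setting of Theorem 2(i), for every closed path $w$,
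\be
\lim_{\beta\to\infty}\limsup_{N\to\infty}
\Big\langle\,\Big|\beta\,(1-{\rm Re}\,\tr W_w)-{\cal C}_w\Big|\,\Big\rangle=0 .
\ee}

\pf Put $X=\beta(1-{\rm Re}\,\tr W_w)$ and
$$
S_u=S_{EK}+uN^2X=S_{EK}+\frac{u\beta}2|W_w-1|^2 .
$$
For $u\geq0$ this action satisfies (A). It also does for small negative $u$, as follows. As a
word, $W_w$ is a product of some number $q$ of conjugates of plaquettes $\Omega_k^{\pm1}$. Let
$X_1,\dots,X_q$ be the differences of successive partial products. Each is a difference of two
closed paths. Also $|X_k|=|\Omega_k-1|$ and $\sum_kX_k=W_w-1$. Lagrange's identity reads
$$
-|W_w-1|^2=\sum_{k<l}|X_k-X_l|^2-q\sum_k|X_k|^2 .
$$
So (A) holds for $u>-1/q^2$.

The quadratic form of $S_u$ is $M_{EK}+uj_w^\dagger j_w$, and $j_w^\dagger$ is orthogonal to $v$.
The massless kernel of $S_u$ is therefore $K_0-\frac12\log(1+uQ_w)$. Let $E_*(u)$ be the maximum of
its energy, attained at $\rho_u$. The function $Q_w$ is bounded, and continuous away from $0$.
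Comparing with the uniform measure and with $\rho_u$ gives
$$
-u\,{\cal C}_w-O(u^2)\leq E_*(u)-E_*(0)\leq-\frac u2E(Q_w,\rho_u)+O(u^2).
$$

Letting $\zeta\to0$ in (\ref{four}) shows that the uniform measure is the only maximizer at $u=0$.
As $E(K_0,\rho_u)\to E_*(0)$, the measures $\rho_u$ converge weakly to it. The limiting product
measure gives no mass to the diagonal, so $E(Q_w,\rho_u)\to2{\cal C}_w$. Hence
$E_*(u)-E_*(0)=-u\,{\cal C}_w+o(u)$.

Apply Theorem 1 to $S_u$ and to $S_0$, for a fixed small $u$ of either sign. It gives
$$
\limsup_{\beta\to\infty}\limsup_{N\to\infty}N^{-2}\log
\Big\langle e^{-uN^2(X-{\cal C}_w)}\Big\rangle\leq o(u).
$$
Given $\eta>0$, choose $|u|$ so that the right side is below $\eta|u|/2$. For large $\beta$ and
$N$, Chebyshev's inequality bounds the probability of $|X-{\cal C}_w|>\eta+y$ by
$2e^{-|u|N^2(y+\eta/2)}$, for all $y\geq0$. Integrating over $y$ proves the claim.\qed

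For a plaquette ${\cal C}_w=1/d$. For an $R\times T$ rectangle in $d\geq4$, ${\cal C}_w/T$ tends as
$T\to\infty$ to $G_{d-1}(0)-G_{d-1}(R)$, where $G_{d-1}$ is the Green function of ${\bf Z}^{d-1}$
along an axis. Thus the lattice Coulomb potential comes out of an integral over $d$ matrices in
which no background has been specified.

\head{Large-$N$ Gauge Theory At Fixed Coupling:}

At fixed $\beta$, Theorem 2 shows that the generated space is unbroken on all scales up to
$\beta^{c_0}$ lattice spacings. It says nothing about longer Wilson lines. In particular, for
$\beta^{-1/4}\ll m\ll\beta^{-1/(4n)}$ the eigenvalues may form many small bunches, as discussed in
\cite{ahuy}. Any such bunching is invisible to the lines in (\ref{open}). Determining it would
require errors much smaller than our $\eps$. The borderline cases $\gamma=1/(4n)$, and $n=1$ with
$\gamma\geq1/4$, also remain open. We have not addressed the relation to strings proposed in
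\cite{fat}.

\end{document}
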